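# A short proof of Frobenius sign separation for abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the Mumford–Tate conjecture and the Riemann hypothesis for finitely many motivic $L$-functions, Bucur, Fité and Kedlaya bounded the least prime at which two abelian varieties with no common isogeny factor have Frobenius traces of opposite sign. We give a short proof of their theorem under the same hypotheses, with a better bound. It uses a quadratic polynomial in the product of the two traces, one termwise integration of Hadamard's formula, and a linear-algebra bound for conductors.

## 1. Introduction

Let $k$ be a number field of degree $n$ and discriminant $\Delta$. Let $A,A'$ be abelian varieties over $k$, of dimensions $g,g'\ge1$ and absolute conductors $N,N'$. Write $q_{\mathfrak p}$ for the norm of a prime $\mathfrak p$ of $k$. Call $\mathfrak p$ *good* if $\mathfrak p\nmid NN'$, and in that case let $a_{\mathfrak p}(A)$ and $a_{\mathfrak p}(A')$ be the Frobenius traces. All implied constants are absolute and effective unless a dependence is indicated.

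Let $v,v'$ be the characters of the two tautological representations of the Sato–Tate group $G=\operatorname{ST}(A\times A')$, and put
$$\psi=(v^2-2gv)(v'^2+2g'v').$$
The meaning of GRH for a character of $G$ is recalled in §2.

**Theorem.** *Assume the Mumford–Tate conjecture for $A$ and $A'$, and GRH for the irreducible constituents of $\psi$. If $\operatorname{Hom}(A,A')=0$, there is a good prime $\mathfrak p$ with $a_{\mathfrak p}(A)\,a_{\mathfrak p}(A')<0$ and*
$$q_{\mathfrak p}\ll (gg')^4\left(n+\log|\Delta|+\frac{\log N}{g}+\frac{\log N'}{g'}\right)^2. \tag{1}$$

### Previous results

All of the following results assume suitable forms of GRH.

For non-CM elliptic curves, Bucur and Kedlaya [BK] obtained a bound of size $(\log NN')^2$ times a power of $\log\log NN'$. Chen, Park and Swaminathan [CPS] removed the $\log\log$ factor for semistable non-CM curves over $\mathbb Q$, with explicit constants, using a kernel of Bach [Ba].

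Bucur, Fité and Kedlaya first treated abelian varieties in [BFK1], with a $\log\log$ loss and restrictions on $G$. The best general result I know is their later theorem [BFK2, Theorem 1.1]. It has the hypotheses above and gives
$$q_{\mathfrak p}\ll n^2\log(2|\Delta|)^2\,(gg')^4(g+g')^2\log(2NN')^2. \tag{2}$$

The bracket in (1) is $\ll n\log(2|\Delta|)\log(2NN')$. Thus (1) implies (2), even with the factor $(g+g')^2$ deleted.

### What is new

The contribution is the shorter proof, together with the bound (1), in which the field and the conductors contribute additively. Each of the four steps of [BFK2] is replaced by a simpler one.

| Step | In [BFK2] | Here |
|---|---|---|
| Detecting the sign | The four-term character $\psi$ | $t(t-4gg')$, where $t=vv'$ |
| Explicit formula | Bach's kernel, a contour moved to $-\infty$, and estimates for $L'/L$ and its derivative at $-1/4$ | Termwise integration on $\operatorname{Re}s=2$, and the trivial estimate for $L'/L$ at $2$ |
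| Prime powers | A second pass through the explicit formula, for the virtual character $y\mapsto\chi(y^2)$ | Chebyshev's bound |
| Conductors | Reduction modulo $\ell$, the Brumer–Kramer bound, and the $p$-part of the order of $\mathrm{GL}_{2g}(\mathbb F_\ell)$ | A tensor product of invariant vectors is invariant |

No lemma or proposition of [BFK1], [BFK2] or [CPS] is used. Nor do we quote an explicit formula, a zero-counting estimate or a prime number theorem.

The individual tools are not new. Detecting signs by a polynomial of positive mean is the idea of [CPS]. For elliptic curves, that paper also treats prime powers elementarily and quotes a tensor-product conductor bound, but it uses the same contour argument as [BFK2]. Compactly supported smooth weights, and bounding zero sums by Hadamard's formula, are classical [IK, Chapter 5]. The conductor inequality (11) is also known; the same argument is used for Artin twists in [Am].

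## 2. The setting

This section recalls the definitions and standard facts underlying the statement. The framework is that of [BFK2, §2], following Serre [Se1; Se2, Chapter 8].

**The group.** Let $H,H'$ be the first $\ell$-adic cohomology groups of $A_{\bar k},A'_{\bar k}$, with coefficients in $\overline{\mathbb Q}_\ell\cong\mathbb C$. Let $\mathbf G$ be the Zariski closure of the Galois action on $H\oplus H'$. Then $G$ is a maximal compact subgroup of $\mathbf G\cap\mathrm{Sp}(H\oplus H')$. The Mumford–Tate conjecture serves only to make this construction independent of $\ell$.

The characters $v,v'$ of $G$ on $H,H'$ are real, with $|v|\le 2g$ and $|v'|\le 2g'$. Each good prime has a conjugacy class $y_{\mathfrak p}$ in $G$ with
$$v(y_{\mathfrak p})=a_{\mathfrak p}(A)/\sqrt{q_{\mathfrak p}},\qquad v'(y_{\mathfrak p})=a_{\mathfrak p}(A')/\sqrt{q_{\mathfrak p}}.$$

The group $\mathbf G$ is reductive [Fa] and contains the scalars [Bo]. Hence $-1\in G$, and $\mathbb C^\times G$ is Zariski dense in $\mathbf G$. So on tensors of a fixed degree, $G$ and the Galois group have the same subrepresentations and the same equivariant maps. In particular, Faltings's isogeny theorem [Fa] says that
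$$\langle v,v'\rangle=\operatorname{rank}\operatorname{Hom}(A,A'). \tag{3}$$
We write $\delta(\chi)=\langle\chi,1\rangle$ for the multiplicity of the trivial character in $\chi$.

**The $L$-functions.** We need only characters $\chi$ that are sums of irreducible constituents of $vv'$ and $(vv')^2$. Such a character, of degree $d$, has a normalized Euler product
$$L(s,\chi)=\prod_{\mathfrak p}\prod_{j=1}^{d}\bigl(1-\alpha_{\mathfrak p,j}\,q_{\mathfrak p}^{-s}\bigr)^{-1},\qquad |\alpha_{\mathfrak p,j}|\le1,$$
where $\sum_j\alpha_{\mathfrak p,j}=\chi(y_{\mathfrak p})$ for good $\mathfrak p$. Let $N_\chi$ be the absolute conductor of the corresponding Galois representation, and put
$$B_\chi=|\Delta|^dN_\chi,\qquad \xi(s,\chi)=\bigl(s(s-1)\bigr)^{\delta(\chi)}B_\chi^{s/2}\,\gamma(s,\chi)\,L(s,\chi).$$
Since the motivic weights are at most $4$, the gamma factor has the form
$$\gamma(s,\chi)=\prod_{j=1}^{nd}\pi^{-s/2}\,\Gamma\Bigl(\frac{s+\kappa_j}{2}\Bigr),\qquad 0\le\kappa_j\le3.$$
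(This is Serre's normalization. The display in [BFK2] has $d$ gamma factors and a different power of $\pi$; the proof below works with either.) The objects $L,B,\gamma,\xi$ are multiplicative in $\chi$ and unchanged by Tate twists.

As in [BFK2, Conjecture 2.1], **GRH for $\chi$** means that:

- $\xi(s,\chi)$ is entire of order at most $1$;
- $\xi(s,\chi)=\epsilon\,\xi(1-s,\bar\chi)$ for a constant $\epsilon$ of modulus $1$;
- all zeros of $\xi(s,\chi)$ have real part $1/2$.

These properties pass to sums of characters.

**Conductors.** For $\mathfrak p\nmid\ell$, the conductor exponent of an $\ell$-adic representation $U$ is
$$f_{\mathfrak p}(U)=\int_{-1}^{\infty}\operatorname{codim}U^{I_{\mathfrak p}^u}\,du, \tag{4}$$
where the $I_{\mathfrak p}^u$ are the ramification groups in the upper numbering [Ul, Theorem 1]. The absolute conductor is $N_U=\prod_{\mathfrak p}q_{\mathfrak p}^{f_{\mathfrak p}(U)}$, each exponent being computed with an $\ell$ prime to $\mathfrak p$. In particular $N_H=N$ and $N_{H'}=N'$.

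## 3. A sum over primes

Fix a smooth function $w\ge0$ supported in $[1/2,1]$, with integral $1$. For $x\ge2$ put
$$S(\chi)=\sum_{\mathfrak p\text{ good}}\chi(y_{\mathfrak p})\,w(q_{\mathfrak p}/x)\log q_{\mathfrak p}.$$

**Lemma.** *Let $\chi$ be a real-valued character of degree $d$, as in §2, that satisfies GRH. Then*
$$S(\chi)=\delta(\chi)\,x+O\bigl((\log B_\chi+nd)\sqrt x+nd\log(NN')\bigr).$$

*Proof.* We drop $\chi$ from the notation, and note that $\delta\le d$. We use two standard facts. First, for each rational prime $p$,
$$\sum_{\mathfrak p\mid p}\log q_{\mathfrak p}\le n\log p. \tag{5}$$
Second, let $F\not\equiv0$ be entire of order at most $1$, with zeros $\rho$ counted with multiplicity. Hadamard's factorization theorem gives, for $s,z$ that are not zeros,
$$\frac{F'}{F}(s)-\frac{F'}{F}(z)=\sum_\rho\Bigl(\frac1{s-\rho}-\frac1{z-\rho}\Bigr). \tag{6}$$

**Step 1: the zeros.** Take
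$$F(s)=\bigl(s(s-1)\bigr)^\delta L(s)=\xi(s)B^{-s/2}/\gamma(s).$$
This is entire of order at most $1$, because $\xi$ and $1/\Gamma$ are. Its zeros are those of $\xi$ together with the points $-\kappa_j-2m$, for integers $m\ge0$. So they all have real part at most $1/2$. We claim that
$$\sum_{F(\rho)=0}\frac1{|2-\rho|^2}\ll\log B+nd. \tag{7}$$

The points $-\kappa_j-2m$ contribute at most $nd\sum_{m\ge0}(2+2m)^{-2}\le nd$. A zero of $\xi$ has real part $1/2$, so it satisfies
$$\frac1{2-\rho}-\frac1{-1-\rho}=\frac3{|2-\rho|^2}.$$
Therefore (6) for $\xi$, followed by the functional equation, gives
$$\sum_{\xi(\rho)=0}\frac3{|2-\rho|^2}=\frac{\xi'}{\xi}(2)-\frac{\xi'}{\xi}(-1)=2\frac{\xi'}{\xi}(2)=\log B+3\delta+2\frac{\gamma'}{\gamma}(2)+2\frac{L'}{L}(2).$$
Here $(\gamma'/\gamma)(2)\ll nd$ because $0\le\kappa_j\le3$. By (5),
$$\Bigl|\frac{L'}{L}(2)\Bigr|\le nd\sum_p\frac{\log p}{p^2-1}\ll nd.$$
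This proves (7).

**Step 2: integrating Hadamard's formula.** Let
$$K(s)=\int_0^\infty w(u/x)\,u^{s-1}\,du=\int_{\mathbb R}w(e^\tau/x)\,e^{s\tau}\,d\tau,$$
so that $K(1)=x$. The function $\tau\mapsto w(e^\tau/x)$ is supported on an interval of length $\log2$ inside $[0,\log x]$, and each of its derivatives is bounded independently of $x$. Estimating trivially when $|s|\le1$, and integrating by parts four times otherwise, we get
$$K(s)\ll x^{\max(\operatorname{Re}s,\,0)}(1+|s|)^{-4}\qquad(s\in\mathbb C). \tag{8}$$

Write
$$M[h]=\frac1{2\pi i}\int_{\operatorname{Re}s=2}h(s)K(s)\,ds.$$
Mellin inversion says that $M[u^{-s}]=w(u/x)$ for $u>0$. In particular $M[1]=w(1/x)=0$. If $\operatorname{Re}\rho<2$, then $1/(s-\rho)=\int_1^\infty u^{-s}u^{\rho-1}\,du$ on the line of integration, so Fubini's theorem gives
$$M\Bigl[\frac1{s-\rho}\Bigr]=\int_1^\infty w(u/x)\,u^{\rho-1}\,du=K(\rho).$$

Put $c_{\mathfrak p,r}=\sum_j\alpha_{\mathfrak p,j}^r$, so that $|c_{\mathfrak p,r}|\le d$. Computing $-L'/L$ from the Euler product and from (6) gives, on $\operatorname{Re}s=2$,
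$$\sum_{\mathfrak p}\sum_{r\ge1}\frac{c_{\mathfrak p,r}\log q_{\mathfrak p}}{q_{\mathfrak p}^{rs}}=\frac\delta{s-1}+\frac\delta s-\frac{F'}{F}(2)-\sum_{F(\rho)=0}\Bigl(\frac1{s-\rho}-\frac1{2-\rho}\Bigr).$$

We may apply $M$ term by term. Indeed, the left side converges absolutely and uniformly. On the right, $|s-\rho|\ge1$ implies $|2-\rho|\le(1+|s-2|)\,|s-\rho|$, and hence
$$\Bigl|\frac1{s-\rho}-\frac1{2-\rho}\Bigr|=\frac{|s-2|}{|s-\rho|\,|2-\rho|}\le\frac{(1+|s|)^2}{|2-\rho|^2}.$$
So (7) and (8) justify the interchange, and we obtain
$$\sum_{\mathfrak p}\sum_{r\ge1}c_{\mathfrak p,r}\,w(q_{\mathfrak p}^r/x)\log q_{\mathfrak p}=\delta x+\delta K(0)-\sum_{F(\rho)=0}K(\rho). \tag{9}$$
By (8), $K(0)\ll1$ and $K(\rho)\ll\sqrt x\,|2-\rho|^{-2}$. By (7), the right side of (9) is therefore
$$\delta x+O\bigl((\log B+nd)\sqrt x\bigr).$$

**Step 3: the unwanted terms.** On the left of (9), the terms with $r=1$ and $\mathfrak p$ good form $S(\chi)$. By (5), those with $r=1$ and $\mathfrak p\mid NN'$ contribute $O(nd\log(NN'))$. By (5) and Chebyshev's bound $\sum_{p\le y}\log p\ll y$, those with $r\ge2$ contribute
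$$\ll nd\sum_{2\le r\le\log_2x}x^{1/r}\ll nd\,\bigl(\sqrt x+x^{1/3}\log x\bigr)\ll nd\sqrt x.\qquad\blacksquare$$

## 4. Proof of the theorem

Let $W=H\otimes H'$, with character $t=vv'$ and dimension $D=4gg'$. Put
$$\varphi=t(t-D).$$
Since $t$ is real and $t\le D$, the inequality $\varphi(y_{\mathfrak p})>0$ forces $t(y_{\mathfrak p})<0$, that is, $a_{\mathfrak p}(A)a_{\mathfrak p}(A')<0$. So it suffices to show that $S(\varphi)>0$ for some $x$ of the size in (1).

**The main term.** By (3), $\delta(t)=\langle v,v'\rangle=0$. Hence
$$\delta(\varphi)=\delta(t^2)=\langle t,t\rangle\ge1. \tag{10}$$

**The lemma applies.** Cancel the common constituents of $t^2$ and $Dt$ to write $\varphi=\varphi_+-\varphi_-$. Then $\varphi_+$ and $\varphi_-$ are the characters of direct summands of $W\otimes W$ and $W^{\oplus D}$ respectively. They are real, because complex conjugate irreducible characters have equal multiplicities in the real function $\varphi$. Moreover,
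$$\psi=\varphi+\bigl(2g'v^2v'-2g\,vv'^2\bigr).$$
The element $-1\in G$ acts as $+1$ on every constituent of $\varphi$, and as $-1$ on every constituent of the bracket. So the two do not cancel, and every constituent of $\varphi_\pm$ is a constituent of $\psi$. Thus $\varphi_+$ and $\varphi_-$ satisfy GRH.

**The conductors.** For representations $U,U'$ of any group $I$, we have $U^I\otimes U'^I\subseteq(U\otimes U')^I$. Therefore
$$\operatorname{codim}(U\otimes U')^I\le\dim U'\cdot\operatorname{codim}U^I+\dim U\cdot\operatorname{codim}U'^I.$$
By (4), the quantity $\lambda(U)=(\log N_U)/\dim U$ satisfies
$$\lambda(U\otimes U')\le\lambda(U)+\lambda(U'). \tag{11}$$
Put $\lambda_0=(\log N)/g+(\log N')/g'$. Then $\lambda(W)\le\lambda_0/2$ and $\lambda(W\otimes W)\le\lambda_0$. So both $W\otimes W$ and $W^{\oplus D}$ have dimension $D^2$ and conductor at most $\exp(D^2\lambda_0)$. Passing to a direct summand increases neither quantity. Hence, for $\chi=\varphi_\pm$ of degree $d$,
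$$\log B_\chi+nd\le R:=D^2\bigl(n+\log|\Delta|+\lambda_0\bigr).$$
Also $\log(NN')\le R$, so $nd\log(NN')\le R^2$.

**Conclusion.** Apply the lemma to $\varphi_+$ and $\varphi_-$, subtract, and use (10). For an absolute constant $C\ge1$ and all $x\ge2$,
$$S(\varphi)\ge x-C\bigl(R\sqrt x+R^2\bigr).$$
The right side is positive at $x=4C^2R^2$. Thus some good prime with $q_{\mathfrak p}\le4C^2R^2$ has $a_{\mathfrak p}(A)a_{\mathfrak p}(A')<0$. Since $D=4gg'$, this is (1). $\blacksquare$

**Remark.** The proof uses GRH only for the constituents of $\varphi$. The $L$-functions of the cubic terms $v^2v'$ and $vv'^2$ of $\psi$ are not needed.

## References

[Am] M. A. Amri, *Effective Chebotarev–Sato–Tate distribution for abelian varieties with applications*, arXiv:2610.36464.

[Ba] E. Bach, *Explicit bounds for primality testing and related problems*, Math. Comp. 55 (1990), 355–380.

[Bo] F. A. Bogomolov, *Sur l'algébricité des représentations $\ell$-adiques*, C. R. Acad. Sci. Paris 290 (1980), 701–703.

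[BFK1] A. Bucur, F. Fité and K. S. Kedlaya, *Effective Sato–Tate conjecture for abelian varieties and applications*, J. Eur. Math. Soc. 26 (2024), 1713–1746.

[BFK2] A. Bucur, F. Fité and K. S. Kedlaya, *Frobenius sign separation for abelian varieties*, arXiv:2310.10568.

[BK] A. Bucur and K. S. Kedlaya, *An application of the effective Sato–Tate conjecture*, Contemp. Math. 663 (2016); arXiv:1301.0139.

[CPS] E. Chen, P. S. Park and A. A. Swaminathan, *Elliptic curve variants of the least quadratic nonresidue problem and Linnik's theorem*, Int. J. Number Theory 14 (2018); arXiv:1507.07122.

[Fa] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983), 349–366.

[IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, AMS Colloquium Publications 53, 2004.

[Se1] J.-P. Serre, *Facteurs locaux des fonctions zêta des variétés algébriques (définitions et conjectures)*, Séminaire Delange–Pisot–Poitou 11 (1969/70), exposé 19.

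[Se2] J.-P. Serre, *Lectures on $N_X(p)$*, CRC Press, 2012.

[Ul] D. Ulmer, *Conductors of $\ell$-adic representations*, Proc. Amer. Math. Soc. 144 (2016), 2291–2299.
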